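# A short proof of the geometric characterization of $L^p$ solvability of the Dirichlet problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Azzam, Hofmann, Martell, Mourgoglou and Tolsa characterized the corkscrew open sets with Ahlfors–David regular boundary in which the Dirichlet problem is solvable in some $L^p$. We give short proofs of the two implications that make up their paper. To obtain the weak local John condition, we push a typical Brownian path away from the boundary. To obtain big pieces of chord-arc domains, we select a compatible family of carrot paths at random. Both arguments use uniform rectifiability only through the bilateral weak geometric lemma.

## 1. Introduction

### 1.1. The theorem

Throughout, $n\ge1$ and $\Omega\subset\mathbb R^{n+1}$ is open, not necessarily connected or bounded. Put
$$E=\partial\Omega,\qquad \sigma=\mathcal H^n|_E,\qquad d=\operatorname{diam}E\in(0,\infty],\qquad \delta(z)=\operatorname{dist}(z,E),$$
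and write $\Delta(\xi,r)=E\cap B(\xi,r)$ and $\Delta_x^N=E\cap B(x,N\delta(x))$. Harmonic measure with pole $x$ is $\omega^x$.

We always assume that $E$ is *Ahlfors–David regular* (ADR): $\sigma(\Delta(\xi,r))\approx r^n$ for $\xi\in E$ and $0<r<d$. It is *uniformly rectifiable* (UR) if, moreover, a fixed fraction of each such $\Delta(\xi,r)$ lies in the image of an $n$-dimensional ball of radius $r$ under a map with uniformly bounded Lipschitz constant.

An open set $D$ satisfies the *corkscrew condition* if $D\cap B(z,r)$ contains a ball of radius $cr$ whenever $z\in\partial D$ and $0<r<\operatorname{diam}\partial D$. Write $\delta_D=\operatorname{dist}(\cdot,\partial D)$. The *Harnack chain condition* says that any $z,z'\in D$ with $|z-z'|\le\Lambda\min(\delta_D(z),\delta_D(z'))$ are joined by a chain of at most $C(\Lambda)$ successively intersecting balls $B\subset D$ with $\operatorname{diam}B\approx\operatorname{dist}(B,\partial D)$. A domain $D$ is *chord-arc* if it satisfies the Harnack chain condition, both $D$ and $\mathbb R^{n+1}\setminus\overline D$ satisfy the corkscrew condition, and $\partial D$ is ADR.

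For $0<\lambda<1$, a *$\lambda$-carrot path* from $y\in E$ to $x\in\Omega$ is a rectifiable path in $\Omega\cup\{y\}$ whose length from $y$ to any of its points $z$ is at most $\delta(z)/\lambda$. Let $F_\lambda(x)$ be the set of $y\in E$ joined to $x$ by such a path. This set lies in $\Delta_x^{2/\lambda}$ and is compact by the Arzelà–Ascoli theorem.

**Main Theorem** ([AHMMT]). *Suppose that $\Omega$ satisfies the corkscrew condition and $E$ is ADR. The following are equivalent.*

1. *$E$ is UR and $\Omega$ satisfies the weak local John condition: there are $\lambda,\theta>0$ and $N\ge2$ such that $\sigma(F_\lambda(x)\cap\Delta_x^N)\ge\theta\,\sigma(\Delta_x^N)$ for all $x\in\Omega$.*

2. *$\Omega$ has interior big pieces of chord-arc domains: there are $c,C>0$ and $N\ge2$ such that each $x\in\Omega$ with $\delta(x)<d$ admits a chord-arc domain $D\subset\Omega$, with uniform constants, satisfying*
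$$B(x,c\delta(x))\subset D\subset B(x,C\delta(x)),\qquad \sigma(\partial D\cap\Delta_x^N)\ge c\,\sigma(\Delta_x^N).$$

3. *Harmonic measure is locally weak-$A_\infty$: there are $C,\kappa>0$ such that*
$$\omega^x(S)\le C\left(\frac{\sigma(S)}{\sigma(\Delta(\xi,r))}\right)^{\kappa}\omega^x(\Delta(\xi,2r))$$
*whenever $\xi\in E$, $0<r<d/4$, $x\in\Omega\setminus B(\xi,4r)$, and $S\subset\Delta(\xi,r)$ is Borel.*

4. *The $L^p$ Dirichlet problem is solvable for some $p<\infty$: for $f\in L^p(\sigma)$, the function $u(x)=\int f\,d\omega^x$ is well defined, converges non-tangentially to $f$ almost everywhere, and satisfies $\|N_*u\|_p\le C\|f\|_p$. Here $N_*$ is the non-tangential maximal function, as in [HL].*

### 1.2. Previous work

Before [AHMMT] it was known that (2)$\Rightarrow$(3)$\Leftrightarrow$(4), and that (3) implies that $E$ is UR; see §1.4. Azzam [Az] had characterized the stronger $A_\infty$ property. The 113-page paper [AHMMT] supplies the two missing implications.

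- Its Part 1, due to Hofmann and Martell, proves (1)$\Rightarrow$(2). It uses a bilateral corona decomposition, the associated chord-arc sawtooth domains, a gluing lemma, and a two-parameter extrapolation of Carleson measures.
- Its Part 2, due to Azzam, Mourgoglou and Tolsa, proves that (3) implies the weak local John condition. It uses the Alt–Caffarelli–Friedman formula and its equality case, another corona decomposition, and Green function estimates on specially constructed subdomains, iterated over generations of stopping cubes.

I know of no other proof of either implication. Capdevila Jové [Ca] has recently shown that the connectivity condition in (1) can be weakened further. He relies on [AHMMT] for the equivalence with (2)–(4).

### 1.3. What is new

The contribution of this paper is a short proof of each of the following two theorems. No result of [AHMMT] is used, and neither is any of the tools just listed.

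**Theorem A.** *Suppose that $E$ is UR and (3) holds. For every $\varepsilon>0$ there is $\lambda\in(0,1)$ such that*
$$\omega^x(F_\lambda(x))\ge1-\varepsilon\qquad\text{whenever }x\in\Omega\text{ and }\delta(x)\le\lambda d.$$
*Consequently, $\Omega$ satisfies the weak local John condition.*

**Theorem B.** *Suppose that $E$ is UR, $x\in\Omega$, $\delta(x)<d$, and $\sigma(F_\lambda(x))\ge\theta\,\delta(x)^n$. Then there is a chord-arc domain $D\subset\Omega$ with*
$$B(x,c\delta(x))\subset D\subset B(x,C\delta(x)),\qquad \sigma(\partial D\cap F_\lambda(x))\ge c\,\delta(x)^n.$$

All constants, including the chord-arc constants, depend only on $n$ and the constants in the hypotheses. Neither theorem needs the corkscrew condition.

For Theorem A, the main observation is that the expected number of scales at which Brownian motion comes near a non-flat part of $E$ is bounded. So, with high probability, it never travels far after any such encounter. A path with this property can be deformed into a carrot path.

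For Theorem B, note that carrot paths to nearby boundary points can part ways only at non-flat scales, and most points have boundedly many of those. We therefore guess at random where the paths should be at each scale, and keep the points for which the guess is right at all their non-flat scales.

Some ideas are borrowed. The flow in Lemma 4 is the gradient-like flow for a distance function of Grove and Shiohama [GS]. The passage from diameter to length in Lemma 5 goes back to Martio and Sarvas [MS]. Unions of fattened Whitney cubes are used as in [HM], and exterior corkscrews are found in flat balls as in [AHMNT]. Discarding points with many bad scales, and following one side of a flat boundary, both occur in [AHMMT].

### 1.4. Quoted results, and deduction of the Main Theorem

Besides textbook material, we quote the following results. All of them predate [AHMMT] and are also quoted there. **The proofs of Theorems A and B use only (K1).**

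**(K1)** *The bilateral weak geometric lemma* [DS, Theorem I.2.4]. Let
$$b\beta(y,t)=\frac1t\inf_P\Big(\sup_{E\cap B(y,t)}\operatorname{dist}(\cdot,P)+\sup_{P\cap B(y,t)}\delta\Big),$$
where $P$ runs over hyperplanes. If $E$ is UR, then for all $\varepsilon>0$, $\xi\in E$ and $R>0$,
$$\int_{\Delta(\xi,R)}\int_0^R\mathbf 1_{\{b\beta(y,t)\ge\varepsilon\}}\,\frac{dt}t\,d\sigma(y)\le C_\varepsilon R^n.$$
(For bounded $E$, the case $R>d$ follows from the case $R\le d$.)

**(K2)** [HLMN, MT] If $\Omega$ satisfies the corkscrew condition and (3) holds, then $E$ is UR.

**(K3)** [DJ, Se] Harmonic measure of a chord-arc domain $D$ is $A_\infty$. In particular, if $D$ is bounded, $p\in D$, $\delta_D(p)\gtrsim\operatorname{diam}D$, and $S\subset\partial D$ is Borel with $\mathcal H^n(S)\gtrsim(\operatorname{diam}D)^n$, then $\omega_D^p(S)\gtrsim1$.

**(K4)** [BL], in the form stated in [HL, §3]. For $x\in\Omega$ let $\hat x\in E$ be a nearest point and $\Delta=\Delta(\hat x,10\delta(x))$. Suppose there are $\eta,c>0$ such that $\omega^x(S)\ge c$ whenever $\delta(x)<d$ and $S\subset\Delta$ is Borel with $\sigma(S)\ge(1-\eta)\sigma(\Delta)$. Then (3) holds.

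**(K5)** [HL, §4], [Ho] Conditions (3) and (4) are equivalent.

*Proof of the Main Theorem.* (K2) and Theorem A give (3)$\Rightarrow$(1). Theorem B gives (1)$\Rightarrow$(2), because $F_\lambda(x)\subset\Delta_x^{2/\lambda}$ and $\sigma(\Delta^N_x)\approx_N\delta(x)^n$ when $\delta(x)<d$.

For completeness we recall the known proof of (2)$\Rightarrow$(3). Let $x,\Delta,S$ be as in (K4). Take $x'\in[x,\hat x]$ with $\delta(x')=\delta(x)/N$, and let $D$ be the domain that (2) provides for $x'$. Since $\Delta^N_{x'}\subset\Delta$, we have $\sigma(S\cap\partial D)\gtrsim\delta(x)^n$ if $\eta$ is small. Harnack's inequality, the maximum principle and (K3) give
$$\omega^x(S)\gtrsim\omega^{x'}(S)\ge\omega_D^{x'}(S\cap\partial D)\gtrsim1.$$
So (K4) yields (3). Finally, (K5) is (3)$\Leftrightarrow$(4). ∎

## 2. Three standard lemmas

A number is *dyadic* if it lies in $2^{\mathbb Z}$. A *height function* is an affine function $h$ with $|\nabla h|=1$. For $A\ge1$, $y\in E$ and $r>0$, call $(y,r)$ **$A$-flat** if there is a height function $h$ with
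$$\big|\delta-|h|\big|\le r/A\quad\text{on }B(y,Ar).$$
For fixed $r$ the set of such $y$ is closed, by compactness. Put
$$Y_A(y,r)=\{z\in B(y,Ar):\delta(z)>r/A\}.$$
If $(y,r)$ is $A$-flat, two facts are immediate.

**(F1)** $h$ does not vanish on $Y_A(y,r)$, so it has constant sign on each connected subset of $Y_A(y,r)$.

**(F2)** If $z,z'\in B(y,Ar)$ and $h(z)h(z')>0$, then $\delta\ge\min(\delta(z),\delta(z'))-2r/A$ on the segment $[z,z']$.

Let $\nu_{A,R}(y)$ be the number of dyadic $r\le R$ for which $(y,r)$ is not $A$-flat.

**Lemma 1.** *If $E$ is UR, then for $\xi\in E$, $0<R<d$ and $t\ge0$,*
$$\sigma\{y\in\Delta(\xi,R):\nu_{A,R}(y)>t\}\le C_Ae^{-c_At}R^n.$$
*In particular, $\int_B\nu_{A,R}\,d\sigma\le C_{A,\Lambda}R^n$ for every ball $B$ of radius $\Lambda R$.*

*Proof.* This is the John–Nirenberg form of (K1). Take the usual nested partitions $\mathcal D_r$ of $E$, for dyadic $r<d$, into cubes of diameter at most $C_0r$ and measure $\approx r^n$ [DS]. Call $Q\in\mathcal D_r$ *bad* if $(y,r)$ is not $A$-flat for some $y\in Q$.

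If $b\beta(y',t)<\varepsilon\le1/3$, then $|\delta-\operatorname{dist}(\cdot,P)|\le\varepsilon t$ on $B(y',t/3)$ for some hyperplane $P$. Put $a=3(A+C_0)$. It follows that if $Q\in\mathcal D_r$ is bad, then $b\beta\ge1/(2aA)$ on $Q\times[ar,2ar]$. By (K1), for every cube $Q_0$,
$$\sum_{Q\subset Q_0,\ Q\text{ bad}}\sigma(Q)\le C\sigma(Q_0).$$

Fix an integer $k\ge2C$. By Chebyshev's inequality, the maximal cubes contained in at least $k$ bad subcubes of $Q_0$ cover at most half of $Q_0$. Repeating this inside each of them, we see that the points lying in at least $jk$ bad subcubes of $Q_0$ have measure at most $2^{-j}\sigma(Q_0)$. Now cover $\Delta(\xi,R)$ by boundedly many $Q_0\in\mathcal D_r$, where $R/2<r\le R$. ∎

Let $(X_t)$ be Brownian motion, with law $\mathbb P^z$ when started at $z$, and let $T$ be its hitting time of $E$. By Kakutani's theorem, $\omega^z(S)=\mathbb P^z(T<\infty,\ X_T\in S)$; see [PS]. Brownian paths are almost surely unbounded, so $T<\infty$ almost surely on the event that $X$ stays bounded before time $T$.

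**Lemma 2** (Bourgain's estimate [Bo]). *There are $C,\alpha>0$ such that, for $z\in\Omega$ and $0<R\le d$ with $R$ finite,*
$$\mathbb P^z\Big(\sup_{t<T}|X_t-z|>R\Big)\le C\big(\delta(z)/R\big)^\alpha.$$

*Proof.* We may assume $\delta(z)\le R/4$. Let $\xi\in E$ be nearest to $z$. For $r<d$, let $G$ be the Green function of $B(\xi,2r)$, and set
$$u=\frac1r\int_{\Delta(\xi,r)}G(\cdot,\zeta)\,d\sigma(\zeta).$$
By ADR, $u\le C$ on $B(\xi,2r)$ and $u\ge c$ on $\overline B(\xi,r)$. Also, $u$ is harmonic off $E$ and vanishes on $\partial B(\xi,2r)$. By optional stopping, Brownian motion started in $\overline B(\xi,r)$ hits $E$ before leaving $B(\xi,2r)$ with probability at least $c/C$. Using the strong Markov property, apply this for each $r=2^j\delta(z)\le R/4$, $j\ge0$. ∎

**Lemma 3.** *Let $S\subset\mathbb R^{n+1}$ be connected, with $\operatorname{diam}S\le\Lambda\rho$. Any two points of $S$ are joined by a sequence of at most $C(n,\Lambda)$ points of $S$ with steps of length at most $\rho$.*

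*Proof.* Some finite sequence exists by connectedness. In a shortest one, the points of even index are $\rho$-separated. ∎

## 3. Proof of Theorem A

### 3.1. Deforming a path into a carrot path

Call $z\in\Omega$ **rough** if there is no height function $h$ with
$$\big|\delta-|h|\big|\le\delta(z)/5\quad\text{on }B(z,\delta(z)).$$
The set $Z$ of rough points is open, again by compactness.

**Lemma 4.** *There is a continuous map $(u,z)\mapsto\Phi_u(z)$ from $[0,\infty)\times\Omega$ to $\Omega$, with $\Phi_0(z)=z$, such that:*

- *(a) $\delta(\Phi_u(z))$ is nondecreasing in $u$;*
- *(b) $|\Phi_u(z)-z|\le\min\big(u,\,2\delta(\Phi_u(z))\big)$;*
- *(c) if $\Phi_v(z)\notin Z$ for all $v\le u$, then $\delta(\Phi_u(z))\ge u/2$.*

*Proof.* For $z\in\Omega\setminus Z$, choose $h$ as above with $h(z)\ge0$, and put $e_z=\nabla h$. If $\xi\in E$ is nearest to $z$, then
$$e_z\cdot(z-\xi)=h(z)-h(\xi)\ge\tfrac45\delta(z)-\tfrac15\delta(z)>\tfrac12\delta(z).$$
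Limits of nearest points are nearest points. So $z$ has an open neighbourhood $O_z\subset\Omega$ such that $e_z\cdot(w-\xi)\ge\frac12\delta(w)$ whenever $w\in O_z$ and $\xi\in E$ is nearest to $w$.

Take a smooth partition of unity on $\Omega$ subordinate to the cover by $Z$ and the sets $O_z$, and discard the terms assigned to $Z$. Call the remaining terms $\varphi_i$, with $\varphi_i$ supported in $O_{z_i}$. Set $\varphi=\sum\varphi_i$ and $V=\sum\varphi_ie_{z_i}$. Then $|V|\le\varphi\le1$, $\varphi=1$ on $\Omega\setminus Z$, and
$$V(w)\cdot(w-\xi)\ge\tfrac12\varphi(w)\delta(w)\quad\text{whenever $\xi\in E$ is nearest to $w\in\Omega$.}$$

Let $w(u)$ be an integral curve of $V$. The function $\delta(w(u))$ is Lipschitz. Let $u_0$ be a point where it is differentiable, and let $\xi$ be nearest to $w(u_0)$. The nonnegative function $|w(u)-\xi|-\delta(w(u))$ vanishes at $u_0$, so its derivative vanishes there. Hence
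$$\frac d{du}\delta(w(u))\ge\tfrac12\varphi(w(u))\ge\tfrac12|w'(u)|\quad\text{for a.e. }u.$$
Thus integral curves have speed at most $1$ and never approach $E$, so they exist for all $u\ge0$. The flow $\Phi$ of $V$ satisfies (a)–(c) by the last display. ∎

**Lemma 5.** *Let $\gamma:[0,T]\to\mathbb R^{n+1}$ be continuous, with $\gamma([0,T))\subset\Omega$, $\gamma(0)=x$ and $\gamma(T)=y\in E$. Put $s(t)=\operatorname{diam}\gamma([t,T])$. Suppose that $M\ge2$, that $s(0)\le M\delta(x)$, and that for all $t<T$,*
$$w\in Z,\quad|w-\gamma(t)|\le2\delta(w)\quad\Longrightarrow\quad s(t)\le M\delta(w).\tag{3.1}$$
*Then $y\in F_\lambda(x)$, where $\lambda$ depends only on $n$ and $M$.*

*Proof.* The function $s$ is continuous, nonincreasing, and vanishes only at $T$. For $t<T$ put $\tilde\gamma(t)=\Phi_{s(t)}(\gamma(t))$. We claim that
$$|\tilde\gamma(t)-y|\le2s(t),\qquad\delta(\tilde\gamma(t))\ge s(t)/M.\tag{3.2}$$
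The first inequality follows from (b). If the flow line from $\gamma(t)$ to $\tilde\gamma(t)$ avoids $Z$, the second follows from (c). If instead it contains a point $w\in Z$, then $|w-\gamma(t)|\le2\delta(w)$ by (b). So (a) and (3.1) give $\delta(\tilde\gamma(t))\ge\delta(w)\ge s(t)/M$.

By (a) and (b), every point of the flow line from $x$ to $\tilde\gamma(0)$ also satisfies the bounds (3.2) with $t=0$. Follow this flow line and then $\tilde\gamma$. Put $s_k=2^{-k}s(0)$, and cut the resulting path at times when $s=s_1,s_2,\dots$. The $k$-th piece, $k\ge0$, lies in
$$\overline B(y,2s_k)\cap\{\delta\ge s_k/(2M)\}.$$
By Lemma 3 with $\rho=s_k/(4M)$, we can replace it by a polygonal path in $\Omega$ with the same endpoints and length at most $C(n,M)s_k$, on which $\delta\ge s_k/(4M)$.

These polygonal paths, together with $y$, join $y$ to $x$. The length from $y$ to any point of the $k$-th one is at most $2C(n,M)s_k$. So they form a carrot path. ∎

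### 3.2. Most Brownian paths satisfy (3.1)

Rescale so that $\delta(x)=1$. We shall choose a large constant $M\ge2$ and require $\lambda\le1/M$, so we may assume $d\ge M$.

Cover $E$ by surface balls $\Delta_j=\Delta(\xi_j,1/4)$ whose doubles have bounded overlap. Applying (3) in each of them and summing gives
$$\omega^x(S)\le C\sup_j\sigma(S\cap\Delta_j)^\kappa\qquad\text{for every Borel set }S\subset E.\tag{3.3}$$
Take $S=\{\nu_{A,1}>t\}$, use Lemma 1, and integrate in $t$. We obtain
$$\int_E\nu_{A,1}\,d\omega^x\le C_A.\tag{3.4}$$

Start Brownian motion at $x$. For dyadic $r\le1$, put
$$Z_r=\{w\in Z:r/2<\delta(w)\le r\},\qquad T_r=\inf\{t\ge0:\operatorname{dist}(X_t,Z_r)\le2r\}.$$
For $1\le m\le M$ define the events
$$H_r=\{T_r<T\},\qquad H_r(m)=H_r\cap\Big\{\sup_{T_r\le t<T}|X_t-X_{T_r}|>mr\Big\}.$$
On $H_r$ we have $\delta(X_{T_r})\le3r$. The strong Markov property and Lemma 2 give
$$\mathbb P^x(H_r(m))\le C_1m^{-\alpha}\,\mathbb P^x(H_r).\tag{3.5}$$
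We use this estimate twice.

First, fix $m_0\ge1$ with $C_1m_0^{-\alpha}\le\frac12$, put $A=m_0+10$, and require $M\ge m_0$. On $H_r\setminus H_r(m_0)$, almost surely $T<\infty$, and there is $w\in Z_r$ with $|w-X_T|\le(m_0+3)r$. Then
$$B(w,\delta(w))\subset B(X_T,Ar)\qquad\text{and}\qquad r/A<\delta(w)/5.$$
Since $w$ is rough, $(X_T,r)$ is not $A$-flat. Therefore
$$\tfrac12\,\mathbb P^x(H_r)\le\omega^x\{y\in E:(y,r)\text{ is not $A$-flat}\}.$$
Summing over $r$ and using (3.4), we get $\sum_r\mathbb P^x(H_r)\le2C_A$. This bound does not depend on $M$.

Second, apply (3.5) with $m=M$. Together with Lemma 2, it gives
$$\mathbb P^x\Big(\sup_{t<T}|X_t-x|>M\Big)+\sum_r\mathbb P^x(H_r(M))\le CM^{-\alpha}.$$
Choose $M$ so that the right side is at most $\varepsilon$. Then, with probability at least $1-\varepsilon$, we have $T<\infty$, the path stays in $\overline B(x,M)$ up to time $T$, and none of the events $H_r(M)$ occurs.

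Such a path satisfies the hypotheses of Lemma 5 with $4M$ in place of $M$. Indeed, $s(0)\le2M$, and this also gives (3.1) when $\delta(w)>1$. If $w\in Z_r$ and $|w-X_t|\le2\delta(w)$ with $t<T$, then $T_r\le t$. Since $H_r(M)$ does not occur,
$$s(t)\le2Mr\le4M\delta(w).$$
Hence $X_T\in F_\lambda(x)$ for some $\lambda=\lambda(n,M)\le1/M$. This proves $\omega^x(F_\lambda(x))\ge1-\varepsilon$.

### 3.3. The weak local John condition

Take $\varepsilon=1/2$ and the corresponding $\lambda$. If $\delta(x)\le\lambda d$, then (3.3), rescaled, gives $\sigma(F_\lambda(x))\gtrsim\delta(x)^n$.

If $\delta(x)>\lambda d$, choose $x'$ with $\delta(x')=\lambda d$ on a shortest segment from $x$ to $E$. From $x'$ to $x$ the function $\delta$ increases at unit rate, so $F_\lambda(x')\subset F_\lambda(x)$. Thus $\sigma(F_\lambda(x))\gtrsim d^n\gtrsim\sigma(E)$.

In both cases $F_\lambda(x)$ occupies a fixed fraction of $\Delta_x^{2/\lambda}$. Theorem A is proved. ∎

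## 4. Proof of Theorem B

Rescale so that $\delta(x)=1<d$, and put
$$F=F_\lambda(x),\qquad L=10(n+1)/\lambda.$$
For each $y\in F$ fix a $\lambda$-carrot path $\gamma_y:[0,1]\to\mathbb R^{n+1}$ of constant speed, with $\gamma_y(0)=y$ and $\gamma_y(1)=x$. Its length lies in $[1,1/\lambda]$, so
$$|\gamma_y(t)-y|\le t/\lambda,\qquad\delta(\gamma_y(t))\ge\lambda t.\tag{4.1}$$

### 4.1. Selecting compatible paths

**Lemma 6.** *There is $F'\subset F$ with $\sigma(\overline{F'})\gtrsim1$ such that, whenever $y,y'\in F'$, $r\le1$ is dyadic, and $|y-y'|\le r/L$,*
$$\delta\ge\lambda r/2\quad\text{on }[\gamma_y(r),\gamma_{y'}(r)].\tag{4.2}$$

*Proof.* Let $\Sigma(y)$ be the set of dyadic $r\le1$ for which $(y,r)$ is not $L$-flat. By Lemma 1, there is a constant $K$ such that $F^K=\{y\in F:\#\Sigma(y)\le K\}$ has measure at least $\theta/2$.

Partition $\overline B(0,1/\lambda)$ into $m=m(n,\lambda)$ cells of diameter at most $1/L$. Let $a(y,r)$ be the cell containing $(\gamma_y(r)-y)/r$. For each dyadic $r\le1$ choose a cell $a_r$, independently and uniformly at random, and put
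$$F'=\{y\in F^K:\ a(y,r)=a_r\text{ for all }r\in\Sigma(y)\}.$$

Each $y\in F^K$ is kept with probability at least $m^{-K}$, so some outcome has $\sigma(\overline{F'})\ge m^{-K}\theta/2$. This does not require $y\mapsto\gamma_y$ to be measurable. Indeed, the finite lists $(r,a(y,r))_{r\in\Sigma(y)}$ divide $F^K$ into countably many classes $P_i$, each kept or discarded as a whole. The Borel sets $P_i'=\overline{P_i}\setminus\bigcup_{j<i}\overline{P_j}$ are disjoint and cover $F^K$. Hence $\sigma(\overline{F'})\ge\sum_{P_i\text{ kept}}\sigma(P_i')$, and this sum has expectation at least $m^{-K}\theta/2$.

We prove (4.2) by downward induction on $r$. For $r=1$ both endpoints equal $x$. Now let $r<1$.

If $r\in\Sigma(y)\cap\Sigma(y')$, then $a(y,r)=a(y',r)$. So $|\gamma_y(r)-\gamma_{y'}(r)|\le2r/L\le\lambda r/2$, and (4.1) gives (4.2).

Otherwise we may assume that $(y,r)$ is $L$-flat, with height function $h$. By (4.1) and the induction hypothesis, the connected set
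$$\gamma_y([r,2r])\ \cup\ [\gamma_y(2r),\gamma_{y'}(2r)]\ \cup\ \gamma_{y'}([r,2r])$$
lies in $Y_L(y,r)$. By (F1), $h$ has the same sign at $\gamma_y(r)$ and $\gamma_{y'}(r)$. By (F2), $\delta\ge\lambda r-2r/L\ge\lambda r/2$ on the segment between them. ∎

### 4.2. The domain

For $y\in F'$ and dyadic $r\le1$, let $U(y,r)$ be the component of the open set $Y_L(y,r)$ that contains $\gamma_y(r)$. Let $U$ be the union of all the sets $U(y,r)$. Then $U\subset\Omega\cap B(x,2L)$, and $\operatorname{dist}(z,F')\le L^2\delta(z)$ for $z\in U$.

By (4.1), $U(y,r)$ contains $\gamma_y([r/2,r])$, so it meets $U(y,r/2)$. It also meets $U(y',r)$ if $r=1$, and, by (4.2), if $|y-y'|\le r/L$.

**Lemma 7.** *For every $\Lambda\ge1$ there is $\Lambda'\ge\Lambda$ such that, for all $\xi\in E$ and $\rho>0$, any two points of $U\cap Y_\Lambda(\xi,\rho)$ are joined by a path in $U\cap Y_{\Lambda'}(\xi,\rho)$.*

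*Proof.* Let the points lie in $U(y,r)$ and $U(y',r')$. Then $r\approx r'\approx\rho$ and $|y-\xi|+|y'-\xi|\lesssim\rho$, with constants depending on $\Lambda$ and $L$. Let $R$ be the least dyadic number that is at least $\max(r,r',L|y-y'|)$, or let $R=1$ if that number exceeds $1$. Then $R\approx\rho$, and consecutive sets in the list
$$U(y,r),\ U(y,2r),\ \dots,\ U(y,R),\ U(y',R),\ \dots,\ U(y',2r'),\ U(y',r')$$
intersect. Their union is open and connected, and lies in $Y_{\Lambda'}(\xi,\rho)$ for a suitable $\Lambda'$. ∎

For the rest of the paper, let $A\ge L$ be the constant $\Lambda'$ corresponding to $\Lambda=L$. Lemma 7 and (F1) show that $U$ occupies only one side of a flat piece of $E$:
$$\text{if $(\xi,r)$ is $A$-flat, its height function has constant sign on }U\cap Y_L(\xi,r).\tag{4.3}$$

Take the Whitney decomposition of $\mathbb R^{n+1}\setminus E$ [St, Chapter VI]. It consists of closed dyadic cubes $I$, of side $\ell(I)$ and with disjoint interiors, such that
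$$\operatorname{diam}I\le\operatorname{dist}(I,E)\le4\operatorname{diam}I.$$
Intersecting cubes have sides within a factor $4$ of each other, so the cubes meeting $I$ cover $\frac32I$. Let $I^*$ be the interior of $\frac{17}{16}I$. It follows that:

**(W1)** If $I\cap J=\varnothing$, then $\operatorname{dist}(I^*,J^*)\ge\frac18\max(\ell(I),\ell(J))$.

**(W2)** If $I\ne J$, then $I^*\cap\frac12J=\varnothing$.

Let $\mathcal A$ be the family of Whitney cubes that meet $U$, and define
$$D=\bigcup_{I\in\mathcal A}I^*.$$
Then $U\subset D\subset\Omega\cap B(x,C)$, and
$$\delta_D\gtrsim\delta\ \text{ on }U,\qquad\operatorname{dist}(\cdot,F')\le C_2\,\delta\ \text{ on }\overline D.\tag{4.4}$$
In particular $B(x,c)\subset D$. Since $\gamma_y((0,1])\subset D$ for $y\in F'$, we also have $\overline{F'}\subset\partial D\cap F$. It remains only to check that $D$ is chord-arc.

### 4.3. Harnack chains

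Let $z\in I^*$ and $z'\in J^*$, with $I,J\in\mathcal A$. Put $\rho=\min(\delta_D(z),\delta_D(z'))$ and suppose $|z-z'|\le\Lambda\rho$, where $\Lambda\ge1$. It suffices to join $z$ to $z'$ by a path in $D$ of diameter $\lesssim_\Lambda\rho$ on which $\delta_D\gtrsim_\Lambda\rho$. Lemma 3 then gives a Harnack chain of balls $B(z_k,\delta_D(z_k)/2)$. This also proves that $D$ is connected.

Since $\delta_D\le\delta$ on $D$, we have $\rho\lesssim\min(\ell(I),\ell(J))$. Move every face of $I^*$ and $J^*$ inward by $c\rho$, with $c=c(n)$ small. This gives closed cubes $\tilde I\supset I$ and $\tilde J\supset J$ on which $\delta_D\ge c\rho$. Join $z$ to a point $w\in\tilde I$, and $z'$ to a point $w'\in\tilde J$, by segments of length at most $\rho/2$.

Suppose there is a point $p\in I\cap J$. Let $q$ be the coordinatewise median of $w,w',p$. Then $q\in\tilde I\cap\tilde J$, and the path $[w,q]\cup[q,w']\subset\tilde I\cup\tilde J$ has length at most $2|w-w'|$.

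If instead $I\cap J=\varnothing$, then $\ell(I),\ell(J)\le8\Lambda\rho$ by (W1). Join $w$ within $\tilde I$ to a point of $I\cap U$, and $w'$ within $\tilde J$ to a point of $J\cap U$. These two points lie in $Y_{C\Lambda}(\xi,\rho)$, where $\xi\in E$ is nearest to $z$. Lemma 7 and (4.4) provide the rest of the path.

### 4.4. Interior and exterior corkscrews

Fix $z\in\partial D$ and $0<\rho<\operatorname{diam}D$, so that $\rho\lesssim1$. We find two balls of radius $\approx\rho$ in $B(z,\rho)$, one contained in $D$ and one disjoint from $D$.

**Case 1: $\rho\le2C_2\delta(z)$.** Only finitely many cubes $I^*$ meet $B(z,\delta(z)/2)$. They have sides $\approx\delta(z)$, and the faces of $I^*$ lie on the dyadic grid of side $\ell(I)/32$. So there is a small dyadic $g\approx\rho$ with the following property. Every open dyadic cube $P$ of side $g$ with $z\in\overline P$ lies in $B(z,\rho)$, and each $I^*$ either contains $P$ or misses it. Since $z\in\overline{I^*}$ for some $I\in\mathcal A$, one such $P$ lies in $D$.

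Now consider the cubes $I^*$, $I\in\mathcal A$, whose closures contain $z$. The point $z$ lies on a face of each of them, and they overlap pairwise by (W1). So in no coordinate direction can $z$ lie on the upper face of one and the lower face of another. Hence some open orthant with vertex $z$ misses all of them. A cube $P$ as above that meets this orthant is contained in no $I^*$ with $I\in\mathcal A$, and so it misses $D$.

**Case 2: $\rho>2C_2\delta(z)$.** By (4.4) there is $y\in F'$ with $|y-z|<\rho/2$. By (4.1) and (4.4), the point $\gamma_y(\min(1,\lambda\rho/4))$ is the centre of a suitable ball in $D$.

Put $R=\min(1,\rho/(4L))$. By Lemma 1 and ADR, $\nu_{A,R}(\xi)\le C$ for some $\xi\in\Delta(y,R)$. So $(\xi,r)$ is $A$-flat for some dyadic $r\le R$ with $r\approx\rho$. Let $h$ be its height function, and put $p_\pm=\xi\pm r\nabla h$. Then
$$\pm h(p_\pm)>0,\qquad r/2\le\delta(p_\pm)\le r.$$
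Whitney cubes $J_\pm\ni p_\pm$ have sides $\approx\rho$ and lie in $Y_L(\xi,r)\subset B(z,\rho)$. By (F1), $h>0$ on $J_+$ and $h<0$ on $J_-$. By (4.3), one of these cubes is not in $\mathcal A$. By (W2), its concentric half misses $D$.

### 4.5. The boundary is ADR

Keep $z$ and $\rho$ as in §4.4, and write $B=B(z,\rho)$.

**Lower bound.** Every segment between the two balls just found meets $\partial D\cap B$. Projecting along the line through their centres gives $\mathcal H^n(\partial D\cap B)\gtrsim\rho^n$.

**Upper bound.** The part of $\partial D\cap B$ in $E$ has measure $\lesssim\rho^n$. The rest is covered by the Whitney cubes $J$ that meet $\partial D\cap B$. Such a cube $J$ is not in $\mathcal A$. By (W1), $J\cap\partial D$ is covered by the boundedly many sets $\partial I^*$ with $I\in\mathcal A$ and $I\cap J\ne\varnothing$. In particular there is such an $I$, and
$$\mathcal H^n(\partial D\cap B\cap J)\lesssim\min(\ell(J),\rho)^n.$$
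Put $R=\min(\rho,1)\approx\rho$. Only boundedly many of these cubes $J$ have $\ell(J)>R$. Let $\mathcal B$ be the family of the others. It suffices to prove that $\sum_{J\in\mathcal B}\ell(J)^n\lesssim\rho^n$.

For $J\in\mathcal B$, put $r=\ell(J)$ and $\Delta_J=\Delta(\xi_J,r)$, where $\xi_J\in E$ is nearest to $J$. We claim that for every $\xi\in\Delta_J$,
$$(\xi,r)\text{ is not $A$-flat}\qquad\text{or}\qquad r\le\operatorname{dist}(\xi,F')\le Cr.\tag{4.5}$$

The upper bound on the distance always holds, by (4.4). So if (4.5) fails, then $(\xi,r)$ is $A$-flat, with height function $h$, and there is $y\in F'$ with $|y-\xi|<r$. Take $I\in\mathcal A$ meeting $J$. By the choice of $L$, both $\gamma_y(r)$ and the connected set $I\cup J$ lie in $Y_L(\xi,r)$.

By (4.3), $h$ has the same sign at $\gamma_y(r)$ as on $I\cap U$. By (F1), it has that sign on $J$ too. For $p\in J$, (F2) now gives
$$\delta\ge\lambda r-2r/A>r/L\quad\text{on }[\gamma_y(r),p].$$
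This segment lies in $B(y,Lr)$, so $p\in U(y,r)$. That contradicts $J\notin\mathcal A$ and proves (4.5).

The sets $\Delta_J$ coming from cubes of any one size have bounded overlap. For a given $\xi$, the second alternative in (4.5) allows only boundedly many dyadic $r$. Hence $\sum_{J\in\mathcal B}\mathbf 1_{\Delta_J}\lesssim1+\nu_{A,R}$, and Lemma 1 gives
$$\sum_{J\in\mathcal B}\ell(J)^n\lesssim\sum_{J\in\mathcal B}\sigma(\Delta_J)\lesssim\int_{B(z,C\rho)}(1+\nu_{A,R})\,d\sigma\lesssim\rho^n.$$
Thus $D$ is chord-arc. This completes the proof of Theorem B, and with it the proof of the Main Theorem. ∎
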